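\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}

\title[Linear independence over a fixed function field]{Roots of $L$-functions over a fixed function field, linear independence for groups of characters and biases}
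\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M38, 11G20, 11T23, 11R58, 11J72}

\begin{document}

\begin{abstract}
Over every fixed finite field, we construct arbitrarily large groups of Dirichlet characters that satisfy the Grand Simplicity Hypothesis: the zeros of the $L$-functions of all the characters in the group are jointly linearly independent. The Rubinstein--Sarnak theory of Chebyshev's bias becomes unconditional for the corresponding Galois extensions of $\F_q(T)$, and we obtain an unconditional analogue of Fiorilli's theorem on highly biased races. The proof is $p$-adic. We build linear spaces of Artin--Schreier covers whose unit roots are permuted cyclically by inertia, and show that for such Weil numbers pairwise independence implies joint independence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

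Throughout, $\F_q$ is a fixed finite field of arbitrary characteristic $p$.

\subsection{The linear independence hypothesis}

The analysis of Chebyshev's bias by Rubinstein and Sarnak \cite{RS}, and its function field versions \cite{Cha,CI}, assume that the zeros of the $L$-functions of \emph{all} the characters of a group are jointly linearly independent. This is called LI, or the Grand Simplicity Hypothesis.

Over function fields LI can fail, and the known theorems in its direction are generic. Kowalski \cite{Kow} proved independence for most members of certain families of curves, and further families were treated in \cite{CFJ,BDKL}. Perret-Gentil \cite{PG} considers two groups of wildly ramified characters: the super-even characters modulo $S^k$, which govern angles of Gaussian primes \cite{RW}, and the even characters modulo $T^m$. He formulates LI for each group as a hypothesis, derives consequences for biases, and proves independence for most subsets whose size is at most logarithmic in the order of the group.

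These results come from the large sieve, and they share two limitations: $q$ must tend to infinity, and only a few $L$-functions are handled at once. We remove both, for another family of wildly ramified characters.

\subsection{Super-even characters}

Let $Q\in\F_q[S]$ be monic and squarefree of degree $g+1$, and let $\Xc_Q$ be the group of Dirichlet characters modulo $Q^2$ of order dividing $p$. Its elements correspond bijectively to the rational functions $f$ vanishing at infinity such that $Qf\in\F_q[S]$, through
\[
\chi_f(P)=e\Big(\frac1p\tr\sum_{P(x)=0}f(x)\Big).
\]
The character $\chi=\chi_f$ is primitive when $f$ has a pole at every root of $Q$. In that case
\begin{equation}\label{eq:L}
L(\chi,u)=(1-u)\prod_{j=1}^{2g}\big(1-\sqrt q\,e(\theta_{\chi,j})u\big),\qquad \theta_{\chi,j}\in\mathbb R .
\end{equation}

Suppose that $Q(-S)=Q(S)$. We let $\Xc_Q^-$ be the subgroup of \emph{super-even} characters, defined by $f(-S)=-f(S)$, or equivalently by $\chi(P(-S))=\overline\chi(P(S))$. When $p=2$ this is all of $\Xc_Q$. For super-even $\chi$ we have $L(\chi,u)=L(\overline\chi,u)$, and we number the angles so that $\theta_{\chi,g+j}=-\theta_{\chi,j}$.

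\begin{definition}
A subgroup $H\le\Xc_Q^-$ \emph{satisfies LI} if its non-trivial elements are primitive and the numbers
\[
1,\qquad \theta_{\chi,j}\qquad(\chi\in H^*,\ 1\le j\le g)
\]
are $\Q$-linearly independent. Here $H^*$ contains one character from each set $\{\chi,\overline\chi\}$ with $\chi\in H\setminus\{1\}$.
\end{definition}

Our main result is the following.

\begin{theorem}[Linear independence]\label{thm:main}
Let $s\ge1$. Let $r\ge 3s^2$ be a multiple of $s^2$ with $r\equiv1\pmod{p(p-1)}$, and let $n\ge100p^4sr^2$ be a power of $p$. Given monic primes $P_1,\dots,P_r\in\F_q[S]$ of degree $n$, let $Q$ be the least common multiple of the $P_i(\pm S)$.

For all but a proportion $q^{-n/5}$ of the tuples $(P_1,\dots,P_r)$, the proportion of subgroups of order $p^s$ of $\Xc_Q^-$ that satisfy LI is at least a positive constant depending only on $p$ and $r$.
\end{theorem}

\begin{remark}
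Suitable $r$ exist whenever $s$ is coprime to $p(p-1)$, and LI passes to subgroups. Hence groups of every order $p^s$ satisfy LI, for infinitely many moduli. One can take $\deg Q\ll_p s^7$, so the number of jointly independent $L$-functions can be exponential in a power of their degree.
\end{remark}

\begin{remark}\label{rem:galois}
Let $K_H/\F_q(S)$ be the extension cut out by $H$. Put $T=S$ if $p=2$, and $T=-S^2$ otherwise. Then $K_H/\F_q(T)$ is a geometric Galois extension. Its group is $(\Z/2)^s$ if $p=2$, and the generalized dihedral group $(\Z/p)^s\rtimes\{\pm1\}$ otherwise. The non-constant Artin $L$-functions of its non-trivial irreducible representations are the $L(\chi,u)/(1-u)$ with $\chi\in H^*$.

Thus \emph{every field $\F_q(T)$ has Galois extensions of arbitrarily large degree for which the Grand Simplicity Hypothesis holds in full}. We are not aware of an earlier result of this kind over any global field.
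\end{remark}

\subsection{Biases}

Let $H$ satisfy LI. Each prime $P\nmid Q$ defines an element $\chi\mapsto\chi(P)$ of the dual group $\widehat H$, which plays the role of the sector of a Gaussian prime. Let $N_m(\sigma)$ count the monic primes of degree $m$ in the sector $\sigma$. Then $N_m(\sigma)=N_m(\sigma^{-1})$, so that
\[
X_m(\sigma)=\frac{m}{q^{m/2}}\Big(|H|N_m(\sigma)-\sum_{\sigma'\in\widehat H}N_m(\sigma')\Big)
\]
lies in the space $\mathcal S$ of inversion-invariant real functions on $\widehat H$ with sum zero. Theorem \ref{thm:main} gives the joint distribution of all the sectors at once, with no hypothesis.

\begin{corollary}[Limiting distribution]\label{cor:dist}
If $H$ satisfies LI, then $X_m$, for $m$ uniform in $[1,N]$, converges in law as $N\to\infty$ to
\[
X(\sigma)=-\sum_{\chi\ne1}\chi(\sigma)\big(Z_\chi+\delta_{p=2}\,\varepsilon\big).
\]
Here $\varepsilon$ and the $Z_\chi=Z_{\overline\chi}$ \textup{(}$\chi\in H^*$\textup{)} are independent, $\varepsilon$ is uniform in $\{0,1\}$, and $Z_\chi$ is a sum of $g$ independent copies of $2\Re\, e(\theta)$ with $\theta$ uniform in $[0,1]$.

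This law is absolutely continuous on $\mathcal S$. If no two of $\sigma_1,\dots,\sigma_R$ are equal or inverse, then the set of $m$ with $N_m(\sigma_1)<\dots<N_m(\sigma_R)$ has a positive natural density.
\end{corollary}

Under GRH and LI, Fiorilli \cite[Theorem 1.1]{Fio} showed that the densities of the races between non-squares and squares are dense in $[1/2,1]$; see \cite{DM} for related results over function fields. We obtain an unconditional analogue. Let $\delta(H)$ be the natural density of the $m$ for which the proportion of primes of degree $m$ in $\F_q[T]$ that split completely in $K_H$ is less than $1/[K_H:\F_q(T)]$.

\begin{corollary}[Highly biased races]\label{cor:bias}
If $H\neq 1$ satisfies LI, then $\delta(H)$ exists and $1/2<\delta(H)\le3/4$. For every $q$, the set of these densities is dense in $[1/2,3/4]$. If only even $m$ are counted, the corresponding set is dense in $[1/2,1]$.
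\end{corollary}

\subsection{Dirichlet characters in odd characteristic}

For $p$ odd and a general primitive $\chi\in\Xc_Q$, the root number is a root of unity (see Section \ref{sec:rel}). Hence $\sum_{j=1}^{2g}\theta_{\chi,j}\in\Q$. Our second result shows that these can be the only relations in an entire group.

\begin{theorem}\label{thm:unitary}
Let $p$ be odd and $s\ge1$. For infinitely many $Q$, there is a subgroup $H\le\Xc_Q$ of order $p^s$, all of whose non-trivial elements are primitive, such that
\[
1,\qquad\theta_{\chi,j}\qquad(\chi\in H^*,\ 1\le j\le 2g-1)
\]
are $\Q$-linearly independent.
\end{theorem}

\begin{remark}
Our theorems concern subgroups, and moduli whose prime factors have $p$-power degree. We do not prove LI for the group of all characters to a given modulus, and we prove nothing about the moduli $S^k$ and $T^m$ of \cite{PG}. For those moduli the hypothesis would first have to be amended, because rescaling the variable permutes the characters and preserves their $L$-functions.
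\end{remark}

\subsection{Outline of the strategy, previous works, and organization of the paper}

Since $q$ is fixed, we get Galois-theoretic information from ramification at $p$ instead of a sieve. There are three steps.
\begin{enumerate}
\item The action of Frobenius on the $p$-adic Tate module of $y^p-y=f$ is described to first order by a \emph{R\'edei operator} $\Rc_f$, which is linear in $f$. A congruence on $\Rc_f$ forces inertia to permute the unit roots cyclically, and it determines the beginning of their $p$-adic expansions (Section \ref{sec:tate}).
\item We construct linear spaces of functions $f$ in which \emph{every} non-zero element satisfies such a congruence, with expansions that are pairwise independent random variables (Section \ref{sec:spaces}).
\item We show that the spaces spanned by the angles of such characters are in direct sum as soon as they are pairwise distinct, and that the expansions tell them apart. Relations within one $L$-function are excluded by a theorem of Pakovich and Muzychuk \cite{PM} (Section \ref{sec:rel}).
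\end{enumerate}

R\'edei matrices for Artin--Schreier extensions were used by Hu and Li \cite{HL} to study class groups, and Proposition \ref{prop:redei} is a Frobenius-equivariant form of this genus theory. Viewing relations as a Galois module goes back to Girstmair \cite{Gir}, as in \cite{Kow,PG}. The use of valuations at $p$ to control them is standard in the study of angle ranks; see \cite{Zar,DKZ}. For fixed $q$, the closest result known to us is the theorem of Koymans, Pagano and Shusterman \cite{KPS} that $100\%$ of imaginary quadratic $L$-functions do not vanish at the central point when $q\equiv1\pmod 8$. It excludes the simplest relation, $\theta=0$.

The corollaries are deduced in Section \ref{sec:bias}, and the two theorems are proved in Section \ref{sec:proofs}.

\subsection{Notations}

We write $e(x)=\exp(2\pi ix)$, and $\tr$ for the trace from a finite field to $\F_p$. The symbol $\delta_B$ is $1$ or $0$ according to whether $B$ holds. We fix embeddings of $\overline\Q$ in $\C$ and $\overline\Q_p$, and let $v$ be the resulting $p$-adic valuation. From now on $\zeta$ is a primitive $p$th root of unity, $\Oc=\Z_p[\zeta]$ and $\pi=\zeta-1$. The \emph{roots} of a primitive $\chi$ are the $2g$ numbers $\sqrt q\,e(\theta_{\chi,j})$, and the \emph{unit roots} are those with $v=0$.

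\section{Limiting distributions and biases}\label{sec:bias}

\subsection{Geometric interpretation}\label{subsec:geom}

Let $\chi_f$ be primitive, and let $Y_f$ be the smooth projective curve $y^p-y=f$. By the Riemann--Hurwitz and Deuring--Shafarevich formulas, its genus and its $p$-rank both equal $(p-1)g$ (see \cite[Section 2]{PZ}). Its Frobenius eigenvalues are the roots of the characters $\chi_f^c$, $c\in\F_p^\times$. With Weil's theorem this gives \eqref{eq:L}. The polynomials $L(\chi_f^c,u)$ are conjugate under $\Gal(\Q_p(\zeta)/\Q_p)$, so each of these characters has exactly $g$ unit roots.

\subsection{The limiting distribution: Corollary \ref{cor:dist}}

Taking the logarithmic derivative of \eqref{eq:L} gives, for $\chi\ne1$,
\[
\sum_{d\mid m}d\sum_{\deg P=d}\chi(P)^{m/d}=-1-q^{m/2}\sum_{j=1}^g2\Re\,e(m\theta_{\chi,j}).
\]
The terms with $d<m$ contribute $\delta_{p=2}\delta_{2\mid m}q^{m/2}+O_H(q^{m/3})$, since $\chi^2=1$ exactly when $p=2$. By orthogonality,
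\[
X_m(\sigma)=-\sum_{\chi\ne1}\chi(\sigma)\Big(\sum_{j=1}^g2\Re\,e(m\theta_{\chi,j})+\delta_{p=2}\delta_{2\mid m}\Big)+o(1).
\]
By LI and the Kronecker--Weyl theorem, the vector $(m\theta_{\chi,j})_{\chi\in H^*,\,j\le g}$ equidistributes in the full torus, along even and along odd $m$. This proves the convergence in law.

The map $(Z_\chi)_{\chi\in H^*}\mapsto\sum_{\chi\neq1}Z_\chi\chi$ is a linear isomorphism onto $\mathcal S$. Each $Z_\chi$ has a density and has support $[-2g,2g]$. So the law of $X$ is absolutely continuous, and its support contains a neighborhood of $0$. An ordering defines a non-empty open cone in $\mathcal S$ whose boundary has measure zero, and the last assertion follows. \qed

\subsection{Highly biased races: Corollary \ref{cor:bias}}

If $p=2$, the completely split primes of degree $m$ number $N_m(1)$. If $p$ is odd, $N_m(1)$ counts each of them twice. It also counts the primes of $\F_q[T]$ of degree $m/2$ that are inert in $\F_q[S]$, whose number is $(\delta_{2\mid m}+o(1))q^{m/2}/m$. In both cases the preceding proof gives
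\[
\delta(H)=\frac14+\frac12\,\mathbb P\Big(\sum_{\chi\ne1}Z_\chi>-|H|+\delta_{p=2}\Big),
\]
where the first term comes from odd $m$. The probability lies in $(1/2,1]$.

Let $e_p=1$ if $p=2$ and $e_p=2$ otherwise. The sum above has variance $2e_pg(|H|-1)$, and it is a sum of identically distributed independent variables. Given $c>0$, let $s\to\infty$ through integers coprime to $p(p-1)$, and choose a power $n\asymp_p p^s/s^3$ of $p$. The values of $r$ allowed in Theorem \ref{thm:main} form a progression of difference $p(p-1)s^2$, so we can choose $r\sim p^s/(2e_p^2c^2n)\asymp s^3$.

For large $s$, Theorem \ref{thm:main} provides $H$ with $g=e_prn-1\sim p^s/(2e_pc^2)$. By the central limit theorem, the probability tends to that of a standard Gaussian exceeding $-c$. As $c$ varies, this takes every value in $(1/2,1)$. \qed

\section{Frobenius on the $p$-adic Tate module}\label{sec:tate}

In this section $Q$ is a product of $t$ distinct primes of degree $n$, where $n\ge p^2$ is a power of $p$. Thus $g=tn-1$.

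\subsection{The R\'edei operator}

Let $\Sigma\subset\F_{q^n}$ be the set of roots of $Q$. Let $V$ be the $\F_p$-vector space with basis $([\xi])_{\xi\in\Sigma}$, and $V_0$ the hyperplane of vectors with coordinate sum zero. Define $X$ by $(1+X)[\xi]=[\xi^q]$. Then $V$ is free of rank $t$ over $\Lambda=\F_p[X]/(X^n)$. For $f=\sum_\xi\rho_\xi/(S-\xi)$ we put
\begin{equation}\label{eq:R}
\Rc_f[\eta]=\sum_{\xi\ne\eta}\tr\Big(\frac{\rho_\xi}{\eta-\xi}\Big)\big([\xi]-[\eta]\big),
\end{equation}
with traces taken from $\F_{q^n}$. Since $\rho_{\xi^q}=\rho_\xi^q$, this is a $\Lambda$-linear map $V\to V_0$.

Assume that $\chi_f$ is primitive. Let $K=\overline\F_q(S,y)$ with $y^p-y=f$, let $K'$ be its maximal unramified abelian pro-$p$ extension, and put $M=\Gal(K'/K)$. This is the $p$-adic Tate module of the Jacobian of $Y_f$. The automorphism $\tau:y\mapsto y+1$ acts on it by conjugation, and $1+\tau+\dots+\tau^{p-1}$ acts as zero. So $M$ is free of rank $g$ over $\Oc$, with $\zeta$ acting as $\tau$.

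Let $\phi\in\Gal(K'/\F_q(S))$ be a Frobenius element at a place above $\infty$. It fixes $y$, because $f(\infty)=0$. It therefore acts $\Oc$-linearly on $M$, as the Frobenius endomorphism. Its eigenvalues on the $\Z_p$-module $M$ are the Frobenius eigenvalues of $Y_f$ that are units \cite{Del}.

\begin{proposition}\label{prop:redei}
There is an isomorphism $M/\pi M\cong V_0$ under which $\phi$ acts as $1+X$ and $(\phi^n-1)/\pi$ acts as $\Rc_f$.
\end{proposition}

\begin{proof}
Choose $y_\xi$ with $y_\xi^p-y_\xi=\rho_\xi/(S-\xi)$ and $\sum_\xi y_\xi=y$. They generate an extension of $\overline\F_q(S)$ with group $V$, where $[\xi]$ adds $1$ to $y_\xi$ and fixes the other generators. Its inertia groups $\F_p[\xi]$ act faithfully on $y$, so it is unramified over $K$. We obtain a surjection $M\to V_0$. It factors through $M/\pi M$ because $V$ is abelian, and both $M/\pi M$ and $V_0$ have dimension $g$. Conjugation by $\phi$ sends $[\xi]$ to $[\xi^q]$. This proves the first assertion, and shows that $\phi^n-1$ is divisible by $\pi$.

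For $\eta\in\Sigma$, choose a decomposition group above $\eta$ in $\Gal(K'/\F_{q^n}(S))$. It maps isomorphically onto the abelian group $\Gal(K/\F_{q^n}(S))$. So it contains commuting lifts $\tau_\eta$ of $\tau$ and $m_\eta\phi^n$ of $\phi^n|_K$, with $m_\eta\in M$. Their commutation reads
\[
\phi^n\tau_\eta\phi^{-n}=m_\eta^{-1}\tau_\eta m_\eta=(\pi m_\eta)\,\tau_\eta .
\]
Hence $(\phi^n-1)/\pi$ sends $\tau_\eta\tau_{\eta'}^{-1}\in M$ to $m_\eta-m_{\eta'}$. The image of $\tau_\eta\tau_{\eta'}^{-1}$ in $V_0$ is $[\eta]-[\eta']$.

It remains to see that the image of $m_\eta$ is $\Rc_f[\eta]$. The element $\phi^n$ fixes each $y_\xi$, since $\rho_\xi/(S-\xi)$ vanishes at $\infty$. For $\xi\ne\eta$, the element $m_\eta\phi^n$ acts on $y_\xi$ as the Frobenius at $\eta$, which adds $\tr(\rho_\xi/(\eta-\xi))$. The remaining coordinate is determined by the sum being zero.
\end{proof}

\subsection{Totally ramified unit roots}\label{subsec:local}

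Put $h=(p-1)g$. Fix $\varpi\in\overline\Q_p$ with $\varpi^h=-p$, and let
\[
F=\Q_p(\varpi),\qquad z=\varpi^t .
\]
Let $2\le J\le n/p$ be an integer. Since $tJ\le g$, the element $z^J$ divides $\pi$. So a power series over $\F_p$ can be evaluated at $z$ modulo $z^J$.

\begin{proposition}\label{prop:local}
Suppose that
\begin{equation}\label{eq:cong}
\Rc_f^t\equiv Xw(X)\pmod{X^J}
\end{equation}
for some $w\in\F_p[[X]]^\times$, and let $\Phi-1$ be the compositional inverse of $Xw(X)$. Then $\chi_f$ is primitive. Moreover, there is $\alpha\in F$ with $\alpha\equiv\Phi(z)\pmod{z^J}$ whose images under the $h$ embeddings of $F$ in $\overline\Q_p$ are the unit eigenvalues of $Y_f$, with multiplicity.
\end{proposition}

\begin{proof}
Write $\Rc=\Rc_f$. If some residue $\rho_\xi$ vanished, the corresponding row of the $t\times t$ matrix $\Rc$ would be zero apart from a constant diagonal entry. This contradicts \eqref{eq:cong}, so $\chi_f$ is primitive.

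By \eqref{eq:cong}, $\Rc^t$ is $X$ times an invertible matrix. Thus $\Rc$ is nilpotent, $\Rc^t\ne0$, and $\dim\ker\Rc^t=t$. A Jordan block of size greater than $t$ accounts for the whole of this kernel, so $\Rc$ has a single block. Therefore $V$ is free of rank one over $\F_p[\Rc]$, and $V_0=\Rc V$. The operator $X$ commutes with $\Rc$, so it lies in $\F_p[\Rc]$. It is a unit multiple of $\Rc^t$, and \eqref{eq:cong} holds in this ring.

Let $\lambda=(\phi^n-1)/\pi$. By Proposition \ref{prop:redei} and Nakayama's lemma, $M$ is free of rank one over $\Oc[\lambda]=\Oc[Z]/(G)$, where $G$ is monic and $G\equiv Z^g\pmod\pi$. Hence $\phi=1+x(\lambda)$ for a polynomial $x(Z)$ whose reduction vanishes to order exactly $t$ at $0$. We have
\[
(1+x(Z))^n-1-\pi Z=G(Z)G_1(Z)
\]
for some $G_1\in\Oc[Z]$, and the reduction of $G_1$ vanishes to order $tn-g=1$. Since $\pi^2\mid n$, comparing coefficients of $Z$ gives $-\pi\equiv G(0)G_1'(0)\pmod{\pi^2}$. So $G$ is Eisenstein. Thus $\Oc[\lambda]$ is the ring of integers of a totally ramified extension of $\Q_p$ of degree $h$, with uniformizer $\lambda$.

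In this ring write $\alpha=\phi$ and $x=\alpha-1$. The element $x$ is a unit multiple of $\lambda^t$, so $x^J\mid\pi$, and \eqref{eq:cong} gives
\begin{equation}\label{eq:lambda}
\lambda^t\equiv xw(x)\pmod{x^J}.
\end{equation}
The coefficient $\binom ni$ is divisible by $p$ for $0<i<n$, and by $p^2$ for $0<i<n/p$. So the identity $(1+x)^n-1=\pi\lambda$ gives
\[
x^n=\pi\lambda+O(\pi x^J)=\pi\lambda\big(1+O(x^{J-1})\big).
\]
By \eqref{eq:lambda}, $\lambda^t=\epsilon x(1+O(x))$ with $\epsilon\in\mu_{p-1}$. Taking $n$th powers, we get $\lambda^{g}=\epsilon\pi(1+O(x^{J-1}))$. As $\pi^{p-1}=-p(1+O(\pi))$, it follows that $\lambda^h=-p(1+O(x^{J-1}))$.

Since $p\nmid h$, Hensel's lemma gives an $h$th root of $-p$ of the form $\lambda(1+O(x^{J-1}))$. Sending it to $\varpi$ identifies our field with $F$. Then \eqref{eq:lambda} becomes $z\equiv xw(x)\pmod{z^J}$, that is, $\alpha\equiv\Phi(z)\pmod{z^J}$.
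\end{proof}

Let $\widetilde F=F(\mu_h)$. Its inertia group over $\Q_p$ is cyclic of order $h$, and the subgroup of order $g$ is the one that fixes $\zeta$. If $d\mid h$ is coprime to $t$, the subgroup of order $d$ consists of elements $\sigma_\omega$, $\omega\in\mu_d$, with $\sigma_\omega z=\omega z$. Since $\widetilde F$ is tamely ramified, its roots of unity of $p$-power order lie in $\mu_p$. Hence
\begin{equation}\label{eq:torsion}
\text{a principal unit of $\widetilde F$ of finite order is congruent to $1$ modulo $z^J$.}
\end{equation}
As $\Phi'(0)\ne0$, the quotient $\sigma_\omega\alpha/\sigma_{\omega'}\alpha$ is therefore not a root of unity when $\omega\ne\omega'$.

\section{Linear spaces of R\'edei operators}\label{sec:spaces}

Let $P_1,\dots,P_r$ be monic primes of degree $n$, a power of $p$. We treat two settings together.
\begin{itemize}
\item In the \emph{plain} setting, $\Ec=\{1\}$ and all $\chi_f\in\Xc_Q$ are allowed.
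\item In the \emph{symmetric} setting, $p$ is odd, $\Ec=\{\pm1\}$, and only odd $f$ are allowed.
\end{itemize}
In both, $Q$ is the monic multiple of $\prod_{i}\prod_{\epsilon\in\Ec}P_i(\epsilon S)$ by a constant, and $t=|\Ec|r$. Fix a root of each prime of degree $n$, and let $\xi_i$ be that of $P_i$. In the symmetric setting $-\xi_i$ is not conjugate to $\xi_i$, because $n$ is odd.

When $Q$ is squarefree, an allowed $f$ is given by arbitrary elements $\rho_i\in\F_{q^n}$, its residue at $\epsilon\xi_i^{q^l}$ being $\rho_i^{q^l}$. Define $r\times r$ matrices $U^\epsilon$ over $\Lambda$ by
\[
\Rc_f[\xi_{i'}]=\sum_{i,\epsilon}U^\epsilon_{ii'}[\epsilon\xi_i].
\]
In the plain setting, $\Rc_f=U^1$. In the symmetric setting, \eqref{eq:R} shows that $\Rc_f$ anticommutes with $[\xi]\mapsto[-\xi]$. In the basis formed by the $[\xi_i]+[-\xi_i]$ and the $[\xi_i]-[-\xi_i]$, we then have
\begin{equation}\label{eq:block}
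\Rc_f=\begin{pmatrix}0&U^1+U^{-1}\\U^1-U^{-1}&0\end{pmatrix},
\end{equation}
where the superscripts are indices.

Call a family $(U^\epsilon)_{\epsilon\in\Ec}$ of matrices over $\F_p[[X]]$ \emph{admissible} if:
\begin{itemize}
\item the diagonal entries of $U^1$ lie in $\F_p$;
\item those of $U^{-1}$ vanish, in the symmetric setting;
\item the column sums of $\sum_\epsilon U^\epsilon$ vanish modulo $X$.
\end{itemize}

\subsection{Prescribing the operator}

\begin{lemma}\label{lem:realize}
Let $4tJ\le n$. For all but a proportion $6n^3q^{-n/4}$ of the tuples $(P_1,\dots,P_r)$, the polynomial $Q$ is squarefree and every admissible family is congruent modulo $X^J$ to the family of an allowed $f$.
\end{lemma}

\begin{proof}
Put
\[
\beta_j(x,\eta)=\sum_{l=j}^{n-1}\binom lj\frac1{\eta^{q^{-l}}-x}.
\]
By \eqref{eq:R}, the coefficient of $X^j$ in $U^\epsilon_{ii'}$ is $\tr(\rho_i\beta_j(\epsilon\xi_i,\xi_{i'}))$, unless $i=i'$ and $(\epsilon,j)=(1,0)$. Those remaining coefficients are determined by the condition on column sums.

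It therefore suffices that the following holds for each $i$: the elements $\beta_j(\epsilon\xi_i,\xi_{i'})$ with $i'\ne i$, $\epsilon\in\Ec$, $j<J$ are linearly independent over $\F_p$ modulo the span of the $\beta_j(\epsilon\xi_i,\xi_i)$ with $j<J$, $(\epsilon,j)\ne(1,0)$. Indeed, $\rho_i$ can then be chosen orthogonal to the latter elements and with prescribed traces against the former.

There are at most $rp^{tJ}\le nq^{n/4}$ linear relations to exclude. Fix one of them, and an index $i'\ne i$ that occurs in it. Fix all the primes other than $P_i$ and $P_{i'}$. With $\xi=\xi_i$ and $\eta=\xi_{i'}$, the relation reads
\[
R_\eta(\xi)=\gamma(\xi),\qquad\text{where}\quad R_\eta(x)=\sum_{\epsilon,j}c_{\epsilon,j}\beta_j(\epsilon x,\eta),
\]
the $c_{\epsilon,j}$ are not all zero, and $\gamma$ does not depend on $\eta$. The matrix $\big(\binom lj\big)$ is unitriangular, so $R_\eta$ is a non-zero rational function. Its poles are simple and lie among the conjugates of the $\epsilon\eta$. Hence, for all but at most two of the chosen roots $\eta'$, the difference $R_\eta-R_{\eta'}$ is non-zero and has at most $4n$ zeros.

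We conclude as in the K\H{o}v\'ari--S\'os--Tur\'an theorem. Let $\Pi\ge q^n/(2n)$ be the number of primes of degree $n$. Let $d(\xi)$ count the $\eta$ for which $Q$ is squarefree and the relation holds. Then $\sum_\xi d(\xi)^2\le(2+4n)\Pi^2$. By Cauchy--Schwarz, the relation has probability at most $\sqrt{6n/\Pi}\le4nq^{-n/2}$. Finally, $Q$ fails to be squarefree with probability at most $r^2/\Pi$. Adding these bounds gives the result.
\end{proof}

\subsection{A linear family with no degenerate member}

A linear form on a space of dimension at least $2$ has a non-trivial zero. So \eqref{eq:cong} cannot be achieved on a whole space by making individual entries non-zero. We use multiplication in a field instead. Let $k=\F_{p^s}$, and let $\Nm$ be the norm from $k[[X]]$ to $\F_p[[X]]$.

\begin{proposition}\label{prop:space}
Let $r\ge3s^2$ be an odd multiple of $s^2$, and let $(P_1,\dots,P_r)$ satisfy the conclusion of Lemma \ref{lem:realize}. Let $A:k\to k[[X]]$ be $\F_p$-linear with $A(a)\equiv a\pmod X$. Then there is a linear map $a\mapsto f_a$ from $k$ to the allowed functions such that, for every $a\ne0$,
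\[
\Rc_{f_a}^t\equiv Xw_a\pmod{X^J},\qquad w_a=\Nm(a)^{t/s-s}\Nm(A(a))^s .
\]
\end{proposition}

\begin{proof}
Let $m=t/s$, which is a multiple of $s$. Let $W=\bigoplus_{j\in\Z/m}W_j$, where each $W_j$ is a copy of $k[[X]]$. Choose an $\F_p$-basis $\kappa_1,\dots,\kappa_s$ of $k$. Let $C$ be the $\F_p[[X]]$-linear map of $k[[X]]$ given by
\[
\kappa_1\mapsto\kappa_2\mapsto\dots\mapsto\kappa_s\mapsto X\kappa_1,
\]
so that $C^s=X$. Put $a_j=a^{p^j}$ for $0\le j<m-s$. For $m-s\le j<m$, let $a_j$ be obtained from $A(a)$ by raising the coefficients to the power $p^j$.

Let $B=B_a$ map $W_j$ to $W_{j+1}$ by multiplication by $a_j$, followed by $C$ when $j=m-1$. It depends linearly on $a$. On $W_0$ we have
\[
B^m=\Nm(a)^{m/s-1}\Nm(A(a))\,C,
\]
and hence $B^t=Xw_a$. For $a\ne0$ the images $B^jW_0$ span $W$ over $\F_p((X))$, so $B^t=Xw_a$ on all of $W$.

By Lemma \ref{lem:realize}, applied to a basis of $k$, it remains to find a basis of $W$, independent of $a$, in which $B$ is the operator of an admissible family.

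In the plain setting, let $\mathbf b_1,\dots,\mathbf b_r$ be the basis made of the $\kappa_i$ in each $W_j$, with $\mathbf b_1=\kappa_1\in W_0$. The matrix of $B$ has zero diagonal. Its first column has entries in $\F_p$, and its first row vanishes modulo $X$. Now pass to the basis
\begin{equation}\label{eq:basis}
\mathbf b_1,\quad\mathbf b_2+\mathbf b_1,\quad\dots,\quad\mathbf b_r+\mathbf b_1 .
\end{equation}
The new diagonal entries are $-\sum_{i>1}B_{i1},B_{21},\dots,B_{r1}$. They depend only on the old first column, so they lie in $\F_p$. The sum of the new coordinates of a vector is its old first coordinate, so the column sums vanish modulo $X$.

In the symmetric setting, $m=2d$ where $d\ge3s$ is an odd multiple of $s$. The map $B$ exchanges $W^+=\bigoplus_{j\text{ even}}W_j$ and $W^-=\bigoplus_{j\text{ odd}}W_j$. Identify these by matching $W_j$ with $W_{j+d}$. Then the restrictions $B^\pm$ of $B$ to $W^\pm$ become endomorphisms of $W^+$, which we give a basis $\mathbf b_1,\dots,\mathbf b_r$ as before.

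Both $B^+$ and $B^-$ shift $j$ by $d+1\not\equiv0\pmod m$, so they have zero diagonal. They have the same first column, with entries in $\F_p$, because $a_0=a_d=a$. The first row of $B^-$ vanishes modulo $X$. In the basis \eqref{eq:basis}, they therefore have the same diagonal, with entries in $\F_p$, and the column sums of $B^-$ vanish modulo $X$. So the family $U^{\pm1}=(B^-\pm B^+)/2$ is admissible, and its operator \eqref{eq:block} is $B$.
\end{proof}

\subsection{Random expansions}

Let $\Phi_a-1$ be the compositional inverse of $Xw_a$. For a power series $\Phi$ with constant term $1$, define $b_j(\Phi)$ by
\[
Z\Phi'(Z)/\Phi(Z)=\sum_{j\ge1}b_j(\Phi)Z^j .
\]
We take $A(a)=a+\sum_{j\ge1}A_j(a)X^j$, with the $A_j$ independent and uniform in $\operatorname{End}_{\F_p}(k)$.

\begin{lemma}\label{lem:random}
Assume that $p\nmid s$. For $a\ne0$, the $b_j(\Phi_a)$ with $j\ge2$ and $p\nmid j$ are independent and uniform in $\F_p$. If $a,a'$ are linearly independent over $\F_p$, then $\Phi_a$ and $\Phi_{a'}$ are independent.
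\end{lemma}

\begin{proof}
The series $A(a)/a$ is uniform in $1+Xk[[X]]$, and it is independent of $A(a')$. The map $x\mapsto\Nm(x)^s$ is a homomorphism of this group onto $1+X\F_p[[X]]$. So the non-constant coefficients of $w_a$ are independent and uniform. Compositional inversion is a triangular bijection on coefficients, so the same holds for the coefficients $\varphi_j$, $j\ge2$, of $\Phi_a$. Finally, $b_j(\Phi_a)-j\varphi_j$ depends only on $\varphi_1,\dots,\varphi_{j-1}$.
\end{proof}

\section{Multiplicative relations between Weil numbers}\label{sec:rel}

Let $\Uc$ be the tensor product with $\Q$ of the group of algebraic numbers that have absolute value $1$ at every place not above $p$. For a Frobenius eigenvalue $\beta$, let $\langle\beta\rangle\in\Uc$ be the class of $\beta/\sqrt q$. Then $\langle q/\beta\rangle=-\langle\beta\rangle$. A family of angles, together with $1$, is linearly independent exactly when the corresponding classes are.

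Let $E$ be a subfield of $\Q(\zeta)$. Let $G_E$ be its absolute Galois group and $D\le G_E$ the decomposition group of $v$. The valuation $v$ is a $D$-invariant linear form on $\Uc$. Since $E$ has only one prime above $p$, Kronecker's theorem gives
\begin{equation}\label{eq:kron}
x\in\Uc,\quad v(\sigma x)=0\ \text{ for all }\sigma\in G_E\quad\Longrightarrow\quad x=0 .
\end{equation}
For instance, the sum of the $\langle\beta\rangle$ over the roots of a primitive $\chi\in\Xc_Q$ is fixed by $G_{\Q(\zeta)}$ and killed by $v$. It therefore vanishes, which is the root number relation mentioned in the introduction.

\subsection{From pairwise to joint independence}

\begin{lemma}\label{lem:mult}
Let $(\Mc_i)$ be pairwise distinct non-zero $G_E$-stable subspaces of $\Uc$, each spanned by a single $D$-orbit. Then their sum is direct.
\end{lemma}

\begin{proof}
On $\Mc_i$, the $D$-invariant linear forms make up a space of dimension at most one. By \eqref{eq:kron}, $v$ is non-zero on every non-zero $G_E$-submodule. A non-trivial decomposition of $\Mc_i$ would thus give two independent invariant forms. So $\Mc_i$ is irreducible, by Maschke's theorem.

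Let $\iota:\Mc_i\to\Mc_{i'}$ be a $G_E$-isomorphism. Then $v\circ\iota=cv$ on $\Mc_i$ for some $c\in\Q$. The image of $x\mapsto\iota x-cx$ is a submodule of $\Uc$ killed by $v$, so it is zero and $\Mc_{i'}=\Mc_i$. The $\Mc_i$ are thus irreducible and pairwise non-isomorphic, which proves the lemma.
\end{proof}

\subsection{A single self-dual $L$-function}

We use the following result.

\begin{theorem}[{Pakovich--Muzychuk \cite[Section 3]{PM}}]\label{thm:PM}
Let $G$ be a group of permutations of $\Z/N$ containing $i\mapsto i+1$. Let $\Dc$ be the set of $d\mid N$ for which $G$ permutes the residue classes modulo $d$. For $d\in\Dc$, let $\mathcal V_d\subset\Q^{\Z/N}$ be the space of $d$-periodic functions. Let $\mathcal W_d$ be the orthogonal complement in $\mathcal V_d$ of the sum of the $\mathcal V_{d'}$ over the proper divisors $d'\in\Dc$ of $d$. Then every $G$-stable subspace of $\Q^{\Z/N}$ is a direct sum of some of the $\mathcal W_d$.
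\end{theorem}

\begin{lemma}\label{lem:single}
Let $g$ be odd and let $\chi\in\Xc_Q^-$ be primitive. Suppose that an element of $G_{\Q(\zeta)}$ permutes its $g$ unit roots cyclically, and that no quotient of two of them is a root of unity. Then $1,\theta_{\chi,1},\dots,\theta_{\chi,g}$ are linearly independent.
\end{lemma}

\begin{proof}
Take $E=\Q(\zeta+\zeta^{-1})$, and let $G$ be the image of $G_E$ in the permutations of the roots. It contains complex conjugation $\beta\mapsto q/\beta$. As $g$ is odd, the product of this with the given element is a $2g$-cycle. Use this cycle to number the roots as $\beta_i$, $i\in\Z/2g$, with $\beta_i$ a unit exactly for even $i$. Then $\beta_{i+g}=q/\beta_i$. We must show that the $G$-stable space
\[
\mathrm{Rel}=\Big\{c\in\Q^{\Z/2g}: c(i+g)=-c(i),\ \sum_ic(i)\langle\beta_i\rangle=0\Big\}
\]
is zero.

Let $d\in\Dc$ be even. Then $v(\beta_i)$ is constant on each class modulo $d$, and $G$ permutes these classes. So \eqref{eq:kron} gives $\langle\beta_0\rangle=\langle\beta_d\rangle$, whence $d=2g$. All other elements of $\Dc$ are therefore odd and divide $g$.

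For such $d$ we have $\mathcal V_d\cap\mathrm{Rel}=0$. If $\mathrm{Rel}\ne0$, Theorem \ref{thm:PM} thus gives $\mathrm{Rel}=\mathcal W_{2g}$. This space contains $i\mapsto(-1)^i$, which is orthogonal to all $g$-periodic functions. But $v\big(\sum_i(-1)^i\langle\beta_i\rangle\big)=-g\,v(q)\ne0$, a contradiction.
\end{proof}

\subsection{Relations and $p$-adic expansions}

We keep the notation of Section \ref{subsec:local}. Let $d\mid h$ be coprime to $t$. For $c:\mu_d\to\Q_p$, put $\hat c(j)=\sum_\omega c(\omega)\omega^j$. The next lemma is an application of Kummer's logarithmic derivatives.

\begin{lemma}\label{lem:digits}
Let $\alpha_i\in F$ be finitely many Frobenius eigenvalues, with $\alpha_i\equiv\Phi_i(z)\pmod{z^J}$ and $\Phi_i\in1+Z\F_p[[Z]]$. Suppose that
\[
\sum_i\sum_{\omega\in\mu_d}c_i(\omega)\langle\sigma_\omega\alpha_i\rangle=0
\]
with rational coefficients, and let $j$ be such that the $\hat c_i(j)$ are not all zero. Then the vectors $(b_l(\Phi_i))_l$ are linearly dependent, where $l$ runs over the integers in $[1,J)$ congruent modulo $d$ to $j$ times a power of $p$.
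\end{lemma}

\begin{proof}
Applying $v$ shows that the coefficients have sum zero. After scaling them, we may assume that they are integers and that $\prod_i\alpha_i^{c_i}=1$, where $c_i$ is viewed in the group ring of $\mu_d$ over $\Z_p$. This ring acts on the principal units of $\widetilde F$. Since $p\nmid d$, it is a product of unramified discrete valuation rings, and $c\mapsto\hat c(j)$ is the projection onto one factor.

Multiply the $c_i$ by the idempotent of that factor, and divide them by the largest common power of $p$. We get elements $c_i'$ such that the $\hat c_i'(j)$ are not all divisible by $p$ and $\prod_i\alpha_i^{c_i'}$ has finite order. By \eqref{eq:torsion},
\[
\prod_{i,\omega}\Phi_i(\omega Z)^{c_i'(\omega)}\equiv1\pmod{Z^J}
\]
over the residue field of $\widetilde F$. The logarithmic derivative gives $\sum_i\hat c_i'(l)b_l(\Phi_i)=0$ for all $l<J$.

If $l\equiv jp^\nu\pmod d$, then $\hat c_i'(l)\equiv\hat c_i'(j)^{p^\nu}\pmod p$. Since $b_l(\Phi_i)\in\F_p$, it follows that $\sum_i\hat c_i'(j)b_l(\Phi_i)=0$ for all these $l$.
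\end{proof}

\section{Proof of the linear independence theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main} (super-even characters)}

We use the plain setting if $p=2$ and the symmetric setting otherwise. Then $p\nmid st$, the integer $g=tn-1$ is odd, and
\[
t\equiv2,\qquad g\equiv1\pmod{p-1}.
\]
Take $J=6p^2(p-1)st$. The hypothesis on $n$ gives $4tJ\le n$, $J\le n/p$ and $6n^3q^{-n/4}\le q^{-n/5}$. Fix a tuple of primes as in Lemma \ref{lem:realize}, and a set $\mathcal A\subset k^\times$ containing one generator of each $\F_p$-line.

\subsubsection*{Choice of $A$}
Let $\mathcal J$ be the set of $j\equiv1\pmod{p(p-1)}$ with $J/(2t)\le j<J/t$. It has $3ps$ elements. The integers $j$ and $jt$, for $j\in\mathcal J$, are pairwise distinct, prime to $p$, and lie in $[2,J)$. For $a\in\mathcal A$ and $\kappa\in\F_p^\times$, put $\Phi_{a,\kappa}(Z)=\Phi_a(\kappa Z)$ and
\[
\mathbf v_j(a,\kappa)=\big(b_j(\Phi_{a,\kappa}),\,b_{jt}(\Phi_{a,\kappa})\big)=\big(\kappa\, b_j(\Phi_a),\,\kappa^2b_{jt}(\Phi_a)\big).
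\]

Let $(a,\kappa)\ne(a',\kappa')$, and choose $A$ at random. By Lemma \ref{lem:random}, the vectors $\mathbf v_j(a,\kappa)$ and $\mathbf v_j(a',\kappa')$ are linearly independent with probability $(1-p^{-1})(1-p^{-2})$ if $a\ne a'$. If $a=a'$, which forces $p\ge3$, the probability is $(1-p^{-1})^2$. Both are at least $3/8$, and these events are independent as $j$ varies. Since $p^{2s}(5/8)^{3ps}<1$, we can fix $A$ such that
\begin{equation}\label{eq:sep}
\text{for all $(a,\kappa)\ne(a',\kappa')$, some $j\in\mathcal J$ has }\det\big(\mathbf v_j(a,\kappa),\mathbf v_j(a',\kappa')\big)\ne0 .
\end{equation}
Let $H=\{\chi_{f_a}:a\in k\}$, with $f_a$ given by Proposition \ref{prop:space}. By Proposition \ref{prop:local}, $\chi_{f_a}$ is primitive for $a\ne0$. In particular $|H|=p^s$.

\subsubsection*{The roots of each character}
Let $a\in\mathcal A$. We have $\mu_h=\mu_{p-1}\times\mu_g$. For $\epsilon\in\mu_{p-1}$, the automorphism $\varpi\mapsto\epsilon\varpi$ of $F$ multiplies $z$ by $\epsilon^2$. By Proposition \ref{prop:local}, the unit eigenvalues of $Y_{f_a}$ therefore fall into $\mu_g$-orbits of size $g$. Each orbit contains an element of $F$ congruent to $\Phi_{a,\kappa}(z)$ modulo $z^J$, for a unique square $\kappa\in\F_p^\times$, and every square occurs.

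By Section \ref{subsec:geom}, the unit roots of a non-trivial power $\chi$ of $\chi_{f_a}$ form one such orbit, and $\overline\chi$ has the same roots. There are as many sets $\{\chi,\overline\chi\}$ as squares $\kappa$, so the two correspond bijectively.

In summary, the unit roots of each $\chi\in H^*$ are the $\sigma_\omega\alpha_\chi$, $\omega\in\mu_g$, where $\alpha_\chi\in F$ and $\alpha_\chi\equiv\Phi_{a,\kappa}(z)\pmod{z^J}$. Distinct $\chi\in H^*$ have distinct labels $(a,\kappa)$.

\subsubsection*{Independence}
By the remark following \eqref{eq:torsion}, Lemma \ref{lem:single} applies to each $\chi\in H^*$. So the classes $\langle\sigma_\omega\alpha_\chi\rangle$ form a basis of their span $\Mc_\chi$. For $E=\Q(\zeta+\zeta^{-1})$, this space is $G_E$-stable and spanned by one $D$-orbit.

Suppose that $\Mc_\chi=\Mc_{\chi'}$ for distinct $\chi,\chi'\in H^*$. Then $\langle\alpha_{\chi'}\rangle$ is a rational combination of the $\langle\sigma_\omega\alpha_\chi\rangle$. This relation satisfies the hypothesis of Lemma \ref{lem:digits}, with $d=g$, for every $j$. Since $tn\equiv1\pmod g$, the integer $t$ is congruent to a power of $p$ modulo $g$. The lemma thus shows that $\mathbf v_j(a,\kappa)$ and $\mathbf v_j(a',\kappa')$ are dependent for all $j\in\mathcal J$, contrary to \eqref{eq:sep}.

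So the $\Mc_\chi$ are pairwise distinct. By Lemma \ref{lem:mult} their sum is direct, and $H$ satisfies LI.

\subsubsection*{The proportion}
The argument only used the operators $\Rc_{f_a}$ modulo $X^J$. These depend linearly on the map $a\mapsto f_a$ and have $st^2J$ coordinates in all. So it applies to a proportion at least $p^{-st^2J}$ of the homomorphisms $k\to\Xc_Q^-$. Every subgroup of order $p^s$ is the image of the same number of homomorphisms, and $st^2J$ is bounded in terms of $p$ and $r$. \qed

\subsection{Proof of Theorem \ref{thm:unitary} (odd characteristic)}

We use the plain setting. Lemma \ref{lem:single} is no longer available. We arrange instead that $g$ has no small odd prime factor, so that Lemma \ref{lem:digits} detects almost every relation.

\subsubsection*{Choice of parameters}
The conclusion passes to subgroups. So we may assume that $s=2^\ell-1$ for a prime $\ell>p$. Put $\Delta=2^{\ell s}$, so that $\Delta\equiv1\pmod{s^2}$. Considering the order of $2$ shows that all prime factors of $s$, and then all prime factors of $\Delta-1$, exceed $\ell$. Choose $i$ large with $p^i\equiv1\pmod{s^2}$, and let
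\[
t=r=p^i-\Delta .
\]
Then $t\ge3s^2$ is a multiple of $s^2$, and it is coprime to $p(p-1)$.

Let $y$ be large in terms of $p$ and $t$. Let $n$ run over the powers of $p$ such that $np^i\equiv1$ modulo the prime-to-$p$ part of $2\Delta\cdot y!$. To that modulus we have $p^ig\equiv t-p^i=-\Delta$. Hence, for large $n$,
\[
g=\Delta g',\qquad\text{where $g'>1$ has no prime factor $\le y$.}
\]
Take $J=\lfloor n/(4t)\rfloor\le n/p$, and fix primes as in Lemma \ref{lem:realize}. Since $t$ is coprime to $h$, Lemma \ref{lem:digits} applies with $d=h$. The units modulo $h$ that are congruent to $1$ modulo $g$ form a group of order at most $p-1$, and it contains $tn$. So $t'=t^{(p-1)!}$ is congruent to a power of $p$ modulo $h$.

\subsubsection*{Choice of $A$}
For large $n$, we claim that $A$ can be chosen with the following two properties, where $\mathcal A$ is as before.
\begin{enumerate}
\item[(a)] For distinct $a,a'\in\mathcal A$, there is $j<J/t'$ with $b_j(\Phi_a)b_{jt'}(\Phi_{a'})\ne b_j(\Phi_{a'})b_{jt'}(\Phi_a)$.
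\item[(b)] For $a\in\mathcal A$ and every divisor $e>y$ of $h$, there is $j<J$ of additive order $e$ modulo $h$ with $b_j(\Phi_a)\ne0$.
\end{enumerate}
By Lemma \ref{lem:random}, (a) holds with probability tending to $1$ as $n\to\infty$. For (b), take $j=\ell'h/e$, where $\ell'<e/(8pt^2)$ is a prime not dividing $pe$. If $y$ is large, there are at least $\sqrt e$ such primes. So (b) fails with probability at most $p^s\sum_{e>y}p^{-\sqrt e}<1/2$. This proves the claim. Define $H$ as before.

\subsubsection*{Different curves}
For $a\in\mathcal A$, let $\alpha_a$ be given by Proposition \ref{prop:local}. The eigenvalues of $Y_{f_a}$ are the $2h$ distinct numbers $\sigma_\omega\alpha_a$ and $q/\sigma_\omega\alpha_a$, with $\omega\in\mu_h$. Their classes span a $G_\Q$-stable space $\Mc_a$, which is spanned by one $D$-orbit. By (a) and Lemma \ref{lem:digits}, these spaces are pairwise distinct. By Lemma \ref{lem:mult} with $E=\Q$, their sum is direct.

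\subsubsection*{A single curve}
Fix $a\in\mathcal A$. Let $\mathrm{Rel}$ be the space of rational functions $c$ on the set of eigenvalues of $Y_{f_a}$ such that $c(q/\beta)=-c(\beta)$ and $\sum_\beta c(\beta)\langle\beta\rangle=0$. It is $G_\Q$-stable. Let $\Omega$ be the set of roots of a non-trivial power $\chi$ of $\chi_{f_a}$. It remains to show that every $c\in\mathrm{Rel}$ is constant on $\Omega$.

View $c$ as the function $\omega\mapsto c(\sigma_\omega\alpha_a)$ on $\mu_h$, and let $e>y$ divide $h$. By (b) and Lemma \ref{lem:digits}, $\hat c(j)=0$ for some $j$ of order $e$. Since $c$ takes rational values, this then holds for all $j$ of order $e$. Every character of $\mu_h$ that is non-trivial on $\mu_{g'}$ has order greater than $y$. So $c$ is invariant under $\mu_{g'}$.

For $\beta,\beta'\in\Omega$, write $\beta\sim\beta'$ if $c(\beta)=c(\beta')$ for all $c\in\mathrm{Rel}$. This equivalence relation is preserved by $G_{\Q(\zeta)}$. Let $\omega\in\mu_h$ have order $2g$. Then $\sigma_\omega\zeta=\zeta^{-1}$, so the map $\gamma:\beta\mapsto q/\sigma_\omega\beta$ preserves both $\Omega$ and $\sim$. It is a $2g$-cycle on $\Omega$ that exchanges units and non-units.

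The equivalence classes are thus the orbits of a subgroup of the cyclic group generated by $\gamma$. This subgroup contains $\mu_{g'}$, so its index is a power of $2$. Suppose that the index exceeds $1$. Then the subgroup consists of even powers of $\gamma$, and equivalent roots have the same valuation. Since $g'>1$, there are distinct roots $\beta\sim\beta'$. By \eqref{eq:kron} we have $\langle\beta\rangle=\langle\beta'\rangle$. This gives $c\in\mathrm{Rel}$ with $c(\beta)=1$ and $c(\beta')=-1$, a contradiction. Hence $\Omega$ is a single class, as required. \qed

\end{document}
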